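\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Quasiconformal Jacobians and $BMO^\beta$]{On quasiconformal Jacobians and bounded $\beta$-dimensional mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David and Semmes asked whether every strong $A_\infty$ weight $w$ on $\R^d$, $d\geq 2$, satisfies
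\[
C^{-1}w\leq J_f\leq Cw
\]
for some quasiconformal mapping $f$. In this paper we show that, among weights whose logarithm has bounded $\beta$-dimensional mean oscillation, the answer is yes exactly when $\beta\leq 1$. Our main result is that a weight with $\log w\in BMO^1(\R^d)$ is comparable to a quasiconformal Jacobian if and only if it is a Muckenhoupt $A_\infty$ weight. This holds quantitatively, in every dimension, and with no smallness assumption. For every $\beta>1$ we construct a strong $A_\infty$ weight with $\log w\in BMO^\beta(\R^d)$ for which no such mapping exists. The main tool is a bi-Lipschitz deformation theorem for sets of small one-dimensional Hausdorff content. We also answer in the negative the questions of Lipschitz composition and endpoint restriction for Van Schaftingen's spaces.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of H.~M.~Reimann \cite{Reimann} states that the logarithm of the Jacobian of a quasiconformal mapping of $\R^d$, $d\geq 2$, has bounded mean oscillation in the sense of F.~John and L.~Nirenberg \cite{JN}. Recall that a homeomorphism $f$ of $\R^d$ is $K$-quasiconformal if $f\in W^{1,d}_{loc}$ and $\|Df\|^d\leq KJ_f$ almost everywhere. The quasiconformal Jacobian problem of G.~David and S.~Semmes \cite{DS} asks for a converse. Given a weight $w$, that is, a locally integrable and almost everywhere positive function, when are there a quasiconformal mapping $f$ and a constant $C$ such that
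\begin{align}\label{jacobian}
C^{-1}w\leq J_f\leq Cw\quad\text{almost everywhere?}
\end{align}

There are two standard necessary conditions. By F.~W.~Gehring's theorem \cite{Gehring}, $w$ must belong to Muckenhoupt's class $A_\infty$:
\begin{align*}
[w]_{A_\infty}:=\sup_Q\left(\fint_Q w\,dx\right)\exp\left(-\fint_Q\log w\,dx\right)<\infty,
\end{align*}
where $Q$ ranges over cubes parallel to the axes. Moreover the quantity
\begin{align*}
\delta_w(x,y):=\left(\int_{B(x,|x-y|)}w\,dz\right)^{1/d}
\end{align*}
must be comparable to a metric, since \eqref{jacobian} makes it comparable to $|f(x)-f(y)|$. A weight with both properties is called a strong $A_\infty$ weight, and David and Semmes asked whether every such weight satisfies \eqref{jacobian}. Counterexamples were found by Semmes \cite{Semmes} for $d\geq3$ and by T.~Laakso \cite{Laakso} for $d=2$, and C.~Bishop \cite{Bishop} gave a planar counterexample in the class $A_1$.

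The known positive results mostly concern weights built from potentials. In the plane, M.~Bonk and U.~Lang \cite{BL} treated conformal factors of surfaces under a sharp bound on the integral curvature, and Bonk, J.~Heinonen and E.~Saksman \cite{BHS1} treated exponentials of critical Sobolev functions. In all dimensions the latter authors \cite{BHS2} obtained \eqref{jacobian} for exponentials of logarithmic potentials of measures of small mass. Their result was extended by Y.~Wang \cite{Wang} in the setting of metrics of finite total $Q$-curvature, and carried over to the Heisenberg group by A.~Austin \cite{Austin}. L.~Kovalev, D.~Maldonado and J.-M.~Wu \cite{KM,KMW} realized certain powers of Riesz potentials by means of monotone mappings.

Logarithmic potentials and critical Sobolev functions are far from typical elements of $BMO$, and Y.-W.~Chen and D.~Spector \cite{CS} introduced a scale of spaces which measures the difference. For $\beta\in(0,d]$ let $\cH^\beta_\infty$ be the Hausdorff content. The space $BMO^\beta(\R^d)$ consists of the $\cH^\beta_\infty$-quasicontinuous functions $u$ for which
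\begin{align*}
\|u\|_{BMO^\beta}:=\sup_Q\inf_{c\in\R}\frac{1}{l(Q)^\beta}\int_0^\infty\cH^\beta_\infty\left(\{x\in Q:|u(x)-c|>t\}\right)dt<\infty,
\end{align*}
with $l(Q)$ the side length of $Q$. These spaces increase with $\beta$, and $BMO^d=BMO$ \cite[Theorem 1.2 and Corollary 1.6]{CS}. Roughly speaking, $\beta$ bounds the dimension of the set on which $u$ is singular. It is therefore natural to ask how far up this scale the question of David and Semmes has an affirmative answer. We show that the threshold is $\beta=1$ in every dimension, and that up to the threshold the $A_\infty$ condition is the only obstruction. Our main result is

\begin{theorem}\label{main}
Let $d\geq2$ and let $w$ be a weight with $\log w\in BMO^1(\R^d)$. The following are equivalent:
\begin{enumerate}
\item $w\in A_\infty$;
\item $w$ is a strong $A_\infty$ weight;
\item there is a $K$-quasiconformal mapping $f$ of $\R^d$ which satisfies \eqref{jacobian}.
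\end{enumerate}
When \textup{(1)} holds, $K$ and the constant in \eqref{jacobian} can be bounded in terms of $d$, $\|\log w\|_{BMO^1}$ and $[w]_{A_\infty}$ alone.
\end{theorem}

No smallness is assumed, and $w$ may both vanish and blow up on dense sets. Above the threshold the implication from (1) to (2) fails for the familiar reason that $\dist(x,L)^\epsilon$ gives a line $L$ zero length. The implication from (2) to (3) fails as well, as we show in

\begin{theorem}\label{sharp}
Let $d\geq2$ and $\beta\in(1,d]$. There is a strong $A_\infty$ weight $w$ with $\log w\in BMO^\beta(\R^d)$ such that $(\R^d,\delta_w)$ has no bi-Lipschitz embedding into Hilbert space. In particular, no quasiconformal mapping satisfies \eqref{jacobian}.
\end{theorem}

The example is a thinned version of Laakso's \cite{Laakso}, and the obstruction to embedding is the one used by him and by Lang and C.~Plaut \cite{LP}.

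The proof of Theorem \ref{main} uses neither a potential representation of $\log w$ nor the quasiconformal flows of \cite{BHS2}. Following an idea of R.~Coifman and R.~Rochberg \cite{CR}, we write $d^{-1}\log w=a-b$, where $a$ and $b$ stay close to their minimum on each cube outside a set of small content. We realize $e^{-db}$ as a Jacobian first, and then $e^{da}$ in the new coordinates. Each of the two mappings is a composition of bi-Lipschitz maps, one for each level set, and each of these is an exact dilation on the next level set, so that distortion does not accumulate.

The difficulty is to construct these maps when the dilation factor is large. Many tiny cubes spaced evenly along a segment may have small content and yet have no room to grow where they lie. We shrink the cubes, carry them by translations to places where there is room, and only then expand them. Small one-dimensional content is what allows the cubes to be moved rigidly, and the $A_\infty$ condition is what provides the room. The result is Theorem \ref{deformation}. The constants it produces are not explicit.

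We record three consequences of Theorem \ref{main}. The first is a bi-Lipschitz uniformization of conformally flat metrics.

\begin{corollary}\label{bilipschitz}
Let $u\in BMO^1(\R^d)$ be continuous with $e^{du}\in A_\infty$. Then $(\R^d,e^{2u}|dx|^2)$ is bi-Lipschitz equivalent to Euclidean space, with a constant that depends only on $d$, $\|u\|_{BMO^1}$ and $[e^{du}]_{A_\infty}$.
\end{corollary}

The second is that, within $BMO^1$, quasiconformal Jacobians are stable under operations such as sums, minima and geometric means, which have no evident counterpart for the mappings.

\begin{corollary}\label{closure}
Let $\Phi:(0,\infty)^2\to(0,\infty)$ be non-decreasing in each variable and homogeneous of degree one. If $w_0,w_1$ are comparable to quasiconformal Jacobians and $\log w_0,\log w_1\in BMO^1(\R^d)$, then $\Phi(w_0,w_1)$ is comparable to a quasiconformal Jacobian.
\end{corollary}

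The third concerns distance weights, the type of weight used by Semmes \cite{Semmes} in his counterexample.

\begin{corollary}\label{distance}
Let $E\subset\R^d$ be a non-empty closed set of Assouad dimension $\gamma<1$. Then $\dist(\cdot,E)^s$ is comparable to a quasiconformal Jacobian for every $s>\gamma-d$.
\end{corollary}

\begin{remark}
Functions with gradient in $L^{d,\infty}$, among them the logarithmic potentials of finite signed measures, belong to every $BMO^\beta$ \cite{CMS}. Theorem \ref{main} therefore applies to the logarithmic potentials of \cite{BHS2,Wang}. It also applies to the Riesz potentials of Morrey measures in \cite[Theorem 1.8]{CS} when their order exceeds $d-1$.
\end{remark}

Our last result concerns the spaces of J.~Van Schaftingen \cite{VS}. For $1\leq k\leq d-1$, a distribution $u$ belongs to $D_k(\R^d)$ if
\begin{align*}
\max_I\left|\int_{\R^d}u\,\varphi_I\,dx\right|\leq C\int_{\R^d}|\varphi|\,dx
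\end{align*}
for every closed $k$-form $\varphi=\sum_I\varphi_I\,dx^I$ with coefficients in $C_c^\infty$. The space $D_{d-1}$ arises when our problem is linearized. Formally, $f=\id+tv$ satisfies $Df=e^{tu}(I+O(t))$ when $Dv-uI$ is bounded, and by duality such a field $v$ exists exactly when $u\in D_{d-1}$. Since our proof works with level sets, one would like to know whether these spaces are stable under truncation. That question, the question of restriction to planes of the endpoint dimension $d-k$, and the comparison with $BMO^\beta$ are listed as open in \cite{CS}. A single example shows that composition, endpoint restriction and the inclusion in $BMO^{d-k}$ all fail.

\begin{theorem}\label{vs}
Let $1\leq k\leq d-1$ and $m=d-k$. There is a function $u\in D_k(\R^d)$, smooth outside $\R^m\times\{0\}$, such that $|u|\notin D_k(\R^d)$ and
\begin{align*}
\lim_{z\to0}\|u(\cdot,z)\|_{BMO(\R^m)}=\infty .
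\end{align*}
In particular $D_k(\R^d)\not\subset BMO^{d-k}(\R^d)$.
\end{theorem}

Our method therefore does not decide the following.

\begin{openquestion}
If $u\in D_{d-1}(\R^d)$, is $e^{tu}$ comparable to a quasiconformal Jacobian for all sufficiently small $|t|$?
\end{openquestion}

The rest of the paper has four sections. Section \ref{preliminaries} collects facts about the content, weights and quasiconformal mappings, and approximates $\log w$ by smooth functions. Section \ref{deformations} contains the deformation theorem. In Section \ref{mainresult} we prove Theorem \ref{main} and deduce Corollaries \ref{bilipschitz}, \ref{closure} and \ref{distance}. Section \ref{examples} is devoted to Theorems \ref{sharp} and \ref{vs}.

\section{Preliminaries}\label{preliminaries}

In Sections \ref{preliminaries}--\ref{mainresult}, $|x|$ is the maximum norm, and distances and Lipschitz constants refer to it. We write $Q(x,r)$ for the closed cube with center $x$ and radius $r$. For a cube $Q$, we denote its center by $x_Q$, its radius by $r(Q)=l(Q)/2$, its concentric dilates by $\lambda Q$, and the mean of $u$ over $Q$ by $u_Q$. Dyadic cubes are half-open. A homothety of ratio $m>0$ is a map $x\mapsto mx+v$. Unless otherwise stated, $C$ depends only on $d$.

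We work with the dyadic content
\begin{align*}
\cH(E):=\inf\Big\{\sum_i l(D_i):E\subset\bigcup_iD_i,\ D_i\text{ dyadic}\Big\},
\end{align*}
which is comparable to $\cH^1_\infty$. It satisfies $|E|\leq\cH(E)^d$, and an $L$-Lipschitz map increases it by a factor of at most $CL$. A dyadic cube which meets a dyadic cube $D$ either contains $D$ or lies in one of the $2^d$ children of $D$. Hence
\begin{align}\label{additive}
\cH(E\cap D)=\min\Big\{l(D),\sum_{D'\text{ child of }D}\cH(E\cap D')\Big\}.
\end{align}
In particular, if $E$ is a finite union of dyadic cubes, then $E\cap D$ has an optimal cover by finitely many dyadic subcubes of $D$.

It is convenient to replace the $BMO^1$ semi-norm by a smaller one which only depends on the Lebesgue class of the function. Let $\cF$ be the set of absolutely continuous positive measures $\nu$ with $\nu(Q)\leq r(Q)$ for all cubes $Q$, and put
\begin{align*}
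[u]:=\sup_Q\sup_{\nu\in\cF}\frac1{r(Q)}\int_Q|u-u_Q|\,d\nu,\qquad A(u):=[e^{du}]_{A_\infty}=\sup_Q\fint_Qe^{d(u-u_Q)}\,dx.
\end{align*}

\begin{lemma}\label{frostman}
\begin{enumerate}
\item $\|u\|_{BMO}\leq[u]\leq C\|u\|_{BMO^1}$.
\item If $v$ is continuous on a closed cube $Q$ and $\int_Q|v|\,d\nu\leq Nr(Q)$ for all $\nu\in\cF$, then $\fint_Q|v|\,dx\leq N$ and
\begin{align*}
\cH(\{x\in Q:|v(x)|>t\})\leq CNr(Q)/t\quad\text{for all }t>0.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $r(Q)|Q|^{-1}\chi_Q\,dx$ belongs to $\cF$. This gives the first inequality in each part. Every $\nu\in\cF$ satisfies $\nu(E)\leq C\cH^1_\infty(E)$, so both $\int_Q|u-c|\,d\nu$ and $r(Q)|u_Q-c|$ are bounded by a constant times the Choquet integral of $|u-c|$ over $Q$. This proves (1).

By Frostman's lemma \cite[Theorem 8.8]{Mattila}, the compact set $E=\{x\in Q:|v|\geq t\}$ carries a measure $\nu$ with $\nu(Q')\leq r(Q')$ for all cubes $Q'$ and $\cH(E)\leq C\nu(E)$. Contracting $\nu$ slightly towards $x_Q$, normalizing and mollifying, we see that it is a weak limit of members of $\cF$ supported in $Q$. Thus $t\nu(E)\leq\int_Q|v|\,d\nu\leq Nr(Q)$.
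\end{proof}

We use the following standard facts. For the first see \cite[Theorem 7.3.3]{Grafakos}, and for the others see \cite{Heinonen,IM,Vaisala}.

\begin{proposition}\label{standard}
\begin{enumerate}
\item If $w\in A_\infty$, there are $C,\theta>0$, depending only on $d$ and $[w]_{A_\infty}$, such that $\int_Ew\leq C(|E|/|Q|)^\theta\int_Qw$ for all measurable $E\subset Q$.
\item If $f$ is $K$-quasiconformal on $\R^d$ and $y\in\partial Q$, then $\diam f(Q)$, $|f(y)-f(x_Q)|$ and $(\int_QJ_f)^{1/d}$ are comparable, with constants depending only on $d$ and $K$.
\item If $f_j$ are $K$-quasiconformal on $\R^d$, $f_j(0)=0$, and $\int_{Q(0,1)}J_{f_j}$ stays between two positive constants, then a subsequence converges locally uniformly to a $K$-quasiconformal mapping $f$, and along it $J_{f_j}\to J_f$ as distributions.
\end{enumerate}
\end{proposition}

The next lemma allows us to work with smooth, compactly supported functions.

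\begin{lemma}\label{approximation}
Suppose $[u]\leq N$ and $A(u)\leq N$. There are $u_j\in C_c^\infty(\R^d)$ and $c_j\in\R$ such that $e^{d(u_j+c_j)}\to e^{du}$ in $L^1_{loc}$, while $[u_j]$ and $A(u_j)$ are bounded in terms of $d$ and $N$.
\end{lemma}

\begin{proof}
Let $Q_j=Q(0,j)$ and $c_j=u_{Q_j}$. Let $0\leq\chi\leq1$ be $2/j$-Lipschitz, equal to $1$ on $\frac12Q_j$ and to $0$ outside $Q_j$, and put $v=\chi(u-c_j)$.

Let $Q$ be a cube of radius $r$ which meets $Q_j$. If $r\leq j$, then $|u_Q-c_j|\leq CN(1+\log(j/r))$ and $\chi$ oscillates by at most $4r/j$ on $Q$. Hence
\begin{align*}
|v-v_Q-\chi(u-u_Q)|\leq CN\quad\text{on }Q.
\end{align*}
If $r>j$, then $|v_Q|\leq N$, so $|v-v_Q-\chi(u-u_{Q_j})|\leq N$. Since $e^{\chi s}\leq1+e^s$, the two cases give $[v]\leq CN$ and $A(v)\leq e^{CN}(1+N)$.

The functionals $[\,\cdot\,]$ and $\log A(\cdot)$ are convex and translation invariant, so they do not increase under convolution with a mollifier $\phi$. As the mollification parameter tends to zero, $e^{d(v*\phi)}\to e^{dv}$ almost everywhere. The convergence also holds in $L^1_{loc}$, because $e^{d(v*\phi)}\leq e^{dv}*\phi$. Since $v+c_j=u$ on $\frac12Q_j$, we may take for $u_j$ a sufficiently fine mollification of $v$.
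\end{proof}

\section{Capacitary Deformation Theorems}\label{deformations}

In this section we construct bi-Lipschitz maps which act as homotheties on a family of cubes of small total side length. The cubes may touch or overlap, and smallness is measured at a scale which varies from point to point.

\begin{definition}
Let $\sigma:\R^d\to[0,\infty)$ be $1$-Lipschitz. A finite family $\cP$ of closed cubes is $\kappa$-thin for $\sigma$ if
\begin{align*}
\sum_{P\in\cP:\ |x_P-x|\leq\sigma(x)}r(P)\leq\kappa\,\sigma(x)\quad\text{for all }x\in\R^d.
\end{align*}
\end{definition}

We first show that a thin family can be collapsed by a Lipschitz map close to the identity. The formula is in the spirit of the width functions of G.~Alberti, M.~Cs\"ornyei and D.~Preiss \cite{ACP}.

\begin{lemma}\label{collapse}
If $\cP$ is $\kappa$-thin for $\sigma$ and $\kappa\leq1/8$, there is a $2$-Lipschitz map $\pi:\R^d\to\R^d$ which is constant on each $P\in\cP$ and satisfies $|\pi(x)-x|\leq4\kappa\sigma(x)$ for all $x$.
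\end{lemma}

\begin{proof}
Let $U$ be the union of the cubes. For a polygonal path $\gamma$, let $\ell(\gamma)$ be the length of the part of $\gamma$ outside $U$. We claim that if $\gamma$ runs from $y$ to $x$, then
\begin{align}\label{path}
|x-y|\leq2\ell(\gamma)+4\kappa\sigma(x).
\end{align}

We have $r(P)\leq\kappa\sigma(x_P)$ for each $P$. It follows that $\sigma$ has a positive lower bound on $U$, and that every $P$ which meets $Q(z,\sigma(z)/2)$ has its center in $Q(z,\sigma(z))$. Projecting onto a coordinate axis, we see that a path $\gamma'$ from $z$ to $z'$ inside $Q(z,\sigma(z)/2)$ satisfies
\begin{align}\label{piece}
|z'-z|\leq\ell(\gamma')+2\kappa\sigma(z).
\end{align}

Now follow $\gamma$ until it first meets $U$, say at $z$. Then follow it until it first reaches $\partial Q(z,\sigma(z)/2)$, and repeat. This cuts $\gamma$ into finitely many pieces. For a piece of the first kind, the distance between the endpoints is at most $\ell$ of the piece. For a completed piece of the second kind, \eqref{piece} and $|z'-z|=\sigma(z)/2$ give $|z'-z|\leq2\ell(\gamma')$. If the last piece is of the second kind and is not completed, then $\sigma(z)\leq2\sigma(x)$, and the error term in \eqref{piece} is at most $4\kappa\sigma(x)$. Summing gives \eqref{path}.

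Define the coordinates of $\pi$ by
\begin{align*}
\pi_k(x):=\inf\{y_k+2\ell(\gamma):y\in\R^d,\ \gamma\text{ a polygonal path from }y\text{ to }x\}.
\end{align*}
Then $x_k-4\kappa\sigma(x)\leq\pi_k(x)\leq x_k$ by \eqref{path}. Appending a segment to $\gamma$ shows that $\pi_k$ is $2$-Lipschitz and constant on each $P$.
\end{proof}

The next lemma dilates the cubes where they lie, provided that they are still thin afterwards.

\begin{lemma}\label{dilate}
Let $m>0$ and $M=\max\{1,m\}$. If $\cP$ is $\frac1{20M}$-thin for $\sigma$, there is a bi-Lipschitz homeomorphism $g$ of $\R^d$, with constant depending only on $m$, which is a homothety of ratio $m$ on each $P\in\cP$ and satisfies $|g(x)-x|\leq\sigma(x)/4$ for all $x$.
\end{lemma}

\begin{proof}
Write $m=(1+t)^n$ with $|t|\leq1/6$ and $n=n(m)$. Start from $g_0=\id$. Suppose that $j<n$, that $g_j$ is a homothety of ratio $(1+t)^j$ on each $P$, and that $|g_j-\id|\leq\sigma/4$. If $|g_j(z)-x|\leq\sigma(x)/2$, then $|z-x|\leq\sigma(x)$. Hence $g_j(\cP)$ is $\kappa_j$-thin for $\sigma/2$, where
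\begin{align*}
\kappa_j=\frac{(1+t)^j}{10M}\leq\frac1{10}.
\end{align*}
Let $\pi_j$ be the map given by Lemma \ref{collapse}, and put
\begin{align*}
g_{j+1}:=\big(\id+t(\id-\pi_j)\big)\circ g_j.
\end{align*}
The first factor is a $2$-bi-Lipschitz homeomorphism, because $t(\id-\pi_j)$ is $\frac12$-Lipschitz. It is a homothety of ratio $1+t$ on each $g_j(P)$. Finally,
\begin{align*}
|g_{j+1}(x)-g_j(x)|\leq2|t|\kappa_j\sigma(g_j(x))\leq\tfrac52|t|\kappa_j\sigma(x),\qquad\sum_{j<n}|t|\kappa_j=\frac{|m-1|}{10M}\leq\frac1{10}.
\end{align*}
So $|g_{j+1}-\id|\leq\sigma/4$, and we take $g=g_n$.
\end{proof}

For the rest of the section, $\Omega$ is a bounded open set and $\rho:=\dist(\cdot,\R^d\setminus\Omega)$. An \emph{$n$-step deformation of $\Omega$} is a composition of $n$ maps $\id+V$, where $V$ is $\frac14$-Lipschitz and vanishes outside $\Omega$. A very thin family can be made to follow such a deformation rigidly.

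\begin{lemma}\label{translate}
For every $n$ and $\delta>0$ there is $\kappa=\kappa(n,\delta)>0$ with the following property. If $\psi$ is an $n$-step deformation of $\Omega$ and $\cP$ is $\kappa$-thin for $\rho/2$, then there is a $2^n$-bi-Lipschitz homeomorphism $g$, equal to the identity outside $\Omega$, which is a translation on each $P\in\cP$ and satisfies $|g-\psi|\leq\delta\rho$.
\end{lemma}

\begin{proof}
Write $\psi_0=\id$, $\psi_{j+1}=(\id+V_j)\circ\psi_j$ and $\psi=\psi_n$. Assume $8^n\kappa\leq1/8$, and start from $g_0=\id$. Suppose that $g_j$ is $2^j$-bi-Lipschitz, is the identity outside $\Omega$, and is a translation on each $P$. Then $2^{-j}\rho\leq\rho\circ g_j\leq2^j\rho$, and so $g_j(\cP)$ is $8^j\kappa$-thin for $4^{-j}\rho/2$. Let $\pi_j$ be given by Lemma \ref{collapse}, and put
\begin{align*}
g_{j+1}:=(\id+V_j\circ\pi_j)\circ g_j.
\end{align*}
The field $V_j\circ\pi_j$ is $\frac12$-Lipschitz, vanishes outside $\Omega$, and is constant on each $g_j(P)$. Thus the inductive assumptions persist. Moreover,
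\begin{align*}
|g_{j+1}-\psi_{j+1}|\leq\tfrac54|g_j-\psi_j|+\tfrac14|\pi_j\circ g_j-g_j|\leq\tfrac54|g_j-\psi_j|+4^j\kappa\rho.
\end{align*}
Hence $|g_n-\psi|\leq C(n)\kappa\rho$, and it suffices to take $\kappa$ small.
\end{proof}

We now come to the main result of the section. In contrast with Lemma \ref{dilate}, the dilated set may have arbitrarily large content. The factor $m$ is restricted only by a condition on volume.

\begin{theorem}\label{deformation}
There are $\kappa_1,\eta\in(0,\frac12)$, depending only on $d$, with the following property. Let $m>0$ and $M=\max\{1,m\}$, and let $E$ be a finite union of dyadic cubes with $\overline E\subset\Omega$. Call a dyadic cube $D$ \emph{heavy} if $\cH(E\cap D)\geq\kappa_1l(D)$, and let $E^\sharp$ be the union of the heavy cubes. If
\begin{align}\label{room}
|E^\sharp\cap Q(x,\rho(x))|\leq\left(\frac{\eta\rho(x)}M\right)^d\quad\text{for all }x\in\Omega,
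\end{align}
then there is a bi-Lipschitz homeomorphism $g$ of $\R^d$, with constant depending only on $d$ and $m$, such that $g$ is the identity outside $\Omega$ and $Dg=mI$ almost everywhere in $E$.
\end{theorem}

\begin{proof}
The constants $\kappa_1$ and $\eta\leq10^{-4}$ will depend only on $d$. We then choose $s,\delta,\epsilon\in(0,1)$, $n\in\mathbb N$ and $\Lambda\geq1$, in this order, depending only on $d$ and $m$. We put $\delta=10^{-5}s$. We may assume that $E$ is not empty.

\smallskip
\emph{Step 1: Two partitions of $\Omega$.}
If $D$ is heavy and $x\in D\cap\Omega$, then $|D\cap Q(x,\rho(x))|\geq\min\{l(D),\rho(x)\}^d$. By \eqref{room} it follows that $D\subset\Omega$ and
\begin{align}\label{heavysmall}
l(D)\leq\eta\rho(x)\quad\text{for all }x\in D.
\end{align}
The function
\begin{align*}
\sigma(x):=\max\Big\{s\rho(x),\ \sup_{D\text{ heavy}}\big(400\,l(D)-\dist(x,D)\big)\Big\}
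\end{align*}
is $1$-Lipschitz, and $s\rho\leq\sigma\leq\rho$ by \eqref{heavysmall}.

We call \emph{cells} the maximal dyadic cubes $R$ with $100\,l(R)\leq\inf_R\sigma$. They partition $\Omega$, and
\begin{align*}
100\,l(R)\leq\sigma\leq202\,l(R)\quad\text{on }R.
\end{align*}
Thus $\sigma$ is comparable to $l(R)$ on $5R$. Consequently each $5R$ meets at most $C$ of the cubes $5R'$, and these have comparable size. The \emph{Whitney cubes} $W$ are defined in the same way with $\rho$ in place of $\sigma$, and they have the same properties. Each cell $R$ lies in a Whitney cube $W$, and $l(R)\geq s\,l(W)/3$.

Since $\sigma\geq400\,l(D)$ on a heavy cube $D$, no dyadic cube containing a cell is heavy. For each cell $R$, choose a finite optimal cover of $E\cap R$ by dyadic subcubes of $R$. Let $\cP$ be the family of the closures of all these cubes. It is finite because $E$ meets finitely many cells. Let $\mu$ be the measure which gives mass $r(P)$ to the point $x_P$, for each $P\in\cP$. By \eqref{additive},
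\begin{align}\label{mass}
\mu(R)=\tfrac12\cH(E\cap R)\leq\kappa_1l(R),\qquad\mu(W)=\tfrac12\cH(E\cap W)\leq l(W).
\end{align}
For $x\in R$ we have $Q(x,\sigma(x)/1000)\subset3R$ and $\mu(3R)\leq C\kappa_1l(R)$. We fix $\kappa_1$ so small that $\cP$ is $\frac1{20}$-thin for $\sigma/1000$.

\smallskip
\emph{Step 2: There is enough room.}
We claim that for every Whitney cube $W$,
\begin{align}\label{volume}
\sum_{R\subset W}(M\mu(R))^d\leq C(M^ds^{d-1}+\eta^d)|W|.
\end{align}
A cell $R\subset W$ with $\sigma(x_R)=s\rho(x_R)$ has $\mu(R)\leq l(R)\leq3s\,l(W)$. By \eqref{mass}, these cells contribute at most $M^d(3s)^{d-1}|W|$.

For any other cell there is a heavy cube $D$ with $400\,l(D)-\dist(x_R,D)\geq50\,l(R)$, and we may take $D$ to be a maximal heavy cube. Then $R\subset10^3D$. Also $l(D)\leq2\eta\rho(x_R)$ by \eqref{heavysmall}, so that $D\subset Q(x_W,\rho(x_W))$. Maximal heavy cubes are disjoint, so by \eqref{room} these cells have total volume at most $10^{3d}(\eta\rho(x_W)/M)^d$. Since $\mu(R)^d\leq|R|$, this proves \eqref{volume}.

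Let $t_R$ be the least power of two such that
\begin{align}\label{container}
t_R\geq\max\{l(R)/4,\ 480M\mu(3R)\}.
\end{align}
Applying \eqref{volume} to the Whitney cubes which meet $3W$, we obtain
\begin{align*}
\sum_{R\subset W}t_R^d\leq\big(4^{-d}+C(M^ds^{d-1}+\eta^d)\big)|W|.
\end{align*}
As $d\geq2$, we can fix $\eta$, and then $s$, so that the right side is at most $|W|$. Placing them in order of decreasing size, we find pairwise disjoint dyadic cubes $T_R\subset W$ with $l(T_R)=t_R$, one for each cell $R\subset W$. Note that
\begin{align}\label{containersize}
s\,l(W)/12\leq t_R\leq l(W).
\end{align}

\smallskip
\emph{Step 3: Shrinking.}
By Lemma \ref{dilate} there is a bi-Lipschitz map $g_1$ which is a homothety of ratio $1/\Lambda$ on each $P\in\cP$ and satisfies $|g_1-\id|\leq\sigma/4000$. This bound on the displacement does not depend on $\Lambda$. Together with \eqref{mass}, it shows that $g_1(\cP)$ is $C/\Lambda$-thin for $\rho/2$.

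\smallskip
\emph{Step 4: Moving the centers away from the faces of the cells.}
Let $\chi_R:=(1-\dist(\cdot,3R)/l(R))^+$ and
\begin{align*}
h:=\id+(1,\dots,1)\sum_R\xi_R\,l(R)\chi_R,
\end{align*}
where the sum is over the finitely many cells with $\mu(3R)>0$, and $\xi_R\in[0,c]$. We fix $c=c(d)>0$ so small that $h$ is always a $1$-step deformation of $\Omega$ with $|h-\id|\leq\sigma/4000$. Put $z_P:=h(g_1(x_P))$. The bounds on the displacements show that
\begin{align}\label{origin}
z_P\in R\quad\Longrightarrow\quad x_P\in3R\ \text{ and }\ g_1(x_P)\in3R.
\end{align}
Call $P$ \emph{marginal} if $z_P\in R\setminus(1-\epsilon)R$ for some cell $R$. We claim that the $\xi_R$ can be chosen so that
\begin{align}\label{marginal}
\sum_{P\text{ marginal},\ z_P\in R}r(P)\leq C_1\epsilon\,l(R)\quad\text{for every cell }R,
\end{align}
with $C_1=C_1(d)$.

Choose the $\xi_R$ independently and uniformly in $[0,c]$. If $g_1(x_P)\in3R$ and the other variables are fixed, then $z_P$ moves with velocity $l(R)(1,\dots,1)$ as $\xi_R$ varies. So it lies in $R\setminus(1-\epsilon)R$ with probability at most $d\epsilon/c$. By \eqref{origin} and \eqref{mass}, the left side of \eqref{marginal} has expectation at most $C\epsilon\,l(R)$. Thus \eqref{marginal} fails for a given $R$ with probability at most $C/C_1$. This event is determined by the $\xi_{R'}$ for which $5R'$ meets $3R$. It is therefore independent of the collection of all but at most $C$ of the other such events.

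The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} states that finitely many events, each of probability at most $p$ and each independent of the collection of all but at most $q$ of the others, can be avoided simultaneously if $ep(q+1)\leq1$. For large $C_1$ this proves the claim.

\smallskip
\emph{Step 5: Transport.}
Fix a Whitney cube $W$. There is a smooth isotopy, compactly supported in the interior of $W$, which takes $(1-\epsilon)R$ into $\frac14T_R$ for every cell $R\subset W$. Indeed, since $d\geq2$, there is such an isotopy which takes the distinct points $x_R$ to the distinct points $x_{T_R}$. It suffices to precede it by one which contracts each $(1-\epsilon)R$ far enough towards its center.

After subdividing the time interval, the final map of the isotopy is an $n$-step deformation of the interior of $W$. All the cubes involved are dyadic and have side at least $s\,l(W)/12$, so up to homothety there are only finitely many configurations. Hence $n$ can be chosen to depend only on $d$, $s$ and $\epsilon$. Performing these deformations simultaneously in the finitely many Whitney cubes which contain a point $z_P$, we obtain an $n$-step deformation $\psi$ of $\Omega$.

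We now fix $\Lambda$ so large that Lemma \ref{translate} applies to the family $g_1(\cP)$, the $(n+1)$-step deformation $\psi\circ h$, and the number $\delta$. Let $g_2$ be the resulting map, and put $y_P:=g_2(g_1(x_P))$. If $z_P\in R\subset W$, then by \eqref{containersize}
\begin{align*}
|y_P-\psi(z_P)|\leq\delta\rho(g_1(x_P))\leq203\,\delta\,l(W)\leq t_R/40.
\end{align*}
Therefore $y_P\in3W$ in all cases, and $y_P\in\frac12T_R$ if $P$ is not marginal.

\smallskip
\emph{Step 6: Expansion.}
The function
\begin{align*}
\tau(x):=\max\Big\{\delta\rho(x),\ \tfrac12\sup_R\dist(x,\R^d\setminus T_R)\Big\}
\end{align*}
is $1$-Lipschitz, and $\tau\leq\rho/100$. We claim that, for a suitable $\epsilon$,
\begin{align}\label{finalthin}
\sum_{P:\ |y_P-x|\leq\tau(x)}r(P)\leq\frac{\tau(x)}{20M}\quad\text{for all }x.
\end{align}
For $x\notin\Omega$ the sum is empty, so let $x\in\Omega$.

Suppose that $Q(x,\tau(x))$ meets $\frac12T_R$, where $R\subset W$. Then
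\begin{align*}
2\tau(x)\geq\dist(x,\R^d\setminus T_R)\geq t_R/4-\tau(x),
\end{align*}
so $\tau(x)\geq t_R/12$. On the other hand $\rho(x)\leq205\,l(W)$, so $\delta\rho(x)<t_R/12$ by \eqref{containersize}. Hence $\tau(x)$ is given by the second term in its definition. It follows that $Q(x,\tau(x))$ lies in a single one of the cubes $T_{R'}$, which must be $T_R$. By \eqref{origin} and \eqref{container}, the cubes $P$ which are not marginal contribute to \eqref{finalthin} at most
\begin{align*}
\mu(3R)\leq\frac{t_R}{480M}\leq\frac{\tau(x)}{40M}.
\end{align*}

If $P$ is marginal and $|y_P-x|\leq\tau(x)$, then $z_P$ lies in one of at most $C$ Whitney cubes. Each of these has side at most $\rho(x)$ and contains at most $(3/s)^d$ cells. By \eqref{marginal}, the marginal cubes contribute at most $Cs^{-d}\epsilon\rho(x)$. We fix $\epsilon$, depending only on $d$ and $m$, so that this is at most $\delta\rho(x)/(40M)$. This proves \eqref{finalthin}.

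The cubes $g_2(g_1(P))$ have centers $y_P$ and radii $r(P)/\Lambda$. By \eqref{finalthin} they form a family which is $\frac1{20M\Lambda}$-thin for $\tau$. Lemma \ref{dilate} gives a bi-Lipschitz map $g_3$ which is a homothety of ratio $m\Lambda$ on each of them and is the identity outside $\Omega$. The map $g=g_3\circ g_2\circ g_1$ is then a homothety of ratio $m$ on each $P\in\cP$, and these cubes cover $E$.
\end{proof}

\section{The Main Result and Its Consequences}\label{mainresult}

For a continuous function $v$, a closed cube $Q$ and $t>0$, we write
\begin{align*}
Q^t(v):=\{x\in Q:v(x)>\min\nolimits_Qv+t\}.
\end{align*}
We begin by splitting $u$ into two functions for which these sets have small content. The statement is a capacitary form of the decomposition of Coifman and Rochberg \cite{CR}; compare the theory of Hausdorff content weights in \cite{HZZ}. The proof uses a stopping time argument of the type in \cite{GJ}, with cubes selected according to content as in \cite{OV,CS}.

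\begin{lemma}\label{split}
Let $u\in C_c(\R^d)$ and $[u]\leq N$, where $N>0$. Then $u=a-b$ with $a,b\in C_c(\R^d)$, and each $v\in\{a,b\}$ satisfies
\begin{align}\label{blo}
v_Q\leq\min\nolimits_Qv+CN,\qquad\cH(Q^t(v))\leq CNr(Q)/t
\end{align}
for all cubes $Q$ and all $t>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{frostman} it suffices to obtain
\begin{align}\label{blonu}
\int_Q(v-\min\nolimits_Qv)\,d\nu\leq CNr(Q)\quad\text{for all }Q\text{ and all }\nu\in\cF.
\end{align}
This condition is translation invariant, so we may assume that $u$ is supported in a dyadic cube $D_0$. Let $\delta\leq l(D_0)$ be a power of two such that $u$ oscillates by at most $N$ on cubes of side $\delta$.

For a dyadic cube $S$ let $E_S:=\{x\in S:|u-u_S|>C_1N\}$. By Lemma \ref{frostman} we can fix $C_1=C_1(d)$ so that $\cH(E_S)\leq l(S)/8$. The \emph{successors} of $S$ are those maximal dyadic cubes $D$ with $\cH(E_S\cap D)\geq l(D)/2$ which have $l(D)\geq\delta$. They are disjoint proper subcubes of $S$. Let $\cS$ be the finite family consisting of $D_0$, its successors, their successors, and so on. We claim that for every dyadic cube $D$,
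\begin{align}
\sum_{S\in\cS,\ S\subset D}l(S)&\leq Cl(D),\label{carleson}\\
|u(x)-u_D|&\leq C_2N\big(1+\#\{S\in\cS:x\in S\subset D\}\big)\quad\text{for }x\in D,\label{increments}
\end{align}
with $C_2=C_2(d)$.

If $D$ strictly contains a successor of $S$, then $\cH(E_S\cap D)<l(D)/2$, so the content of $E_S\cap D$ is additive over the children of $D$ by \eqref{additive}. By induction from small cubes to large ones, the successors of $S$ contained in any dyadic cube $D$ have total side length at most $2\cH(E_S\cap D)$. This is at most $2l(D)$, and it is at most $l(S)/4$. The maximal members of $\cS$ contained in $D$ are either $D_0$ alone or successors of a single cube. Summing a geometric series over the later generations gives \eqref{carleson}.

Next let $S\in\cS$, and let $D\subset S$ be a dyadic cube with $l(D)\geq\delta$ which is not contained in a successor of $S$. Then $|E_S\cap D|\leq\cH(E_S\cap D)^d\leq|D|/4$. So $D\setminus E_S$ contains a point at which $|u-u_D|\leq2N$, and $|u_D-u_S|\leq CN$. Applying this to the dyadic parent of a successor $S'$ of $S$, we also get $|u_{S'}-u_S|\leq CN$. For $D\subset D_0$ with $l(D)\geq\delta$, we obtain \eqref{increments} by passing from $D$ to the dyadic cube of side $\delta$ which contains $x$, through the members of $\cS$ in between. If $l(D)<\delta$ or $D\cap D_0=\emptyset$, then \eqref{increments} is trivial. If $D\supset D_0$, it follows from the case $D=D_0$ and $|u_D|\leq|u_{D_0}|\leq CN$, the last bound holding because $u$ vanishes on a neighbor of $D_0$.

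Now define
\begin{align*}
b:=C_2N\sum_{S\in\cS}\left(1-\frac{\dist(\cdot,S)}{l(S)}\right)^+,\qquad a:=u+b.
\end{align*}
Given a cube $Q$ of radius $r$, write $b=b'+b''$, where $b'$ contains the terms with $l(S)\leq r$. By \eqref{carleson}, $\int_Qb'\,d\nu\leq CNr$ for $\nu\in\cF$. For each side length $2^k>r$, at most $C$ terms of $b''$ are not identically zero on $Q$, and each oscillates there by at most $CNr2^{-k}$. Hence $|b''-c|\leq CN$ on $Q$ for some constant $c$.

For $x\in Q$, apply \eqref{increments} to the dyadic cube $D\ni x$ with $r/2<l(D)\leq r$. Since $|u_D-u_Q|\leq CN$, we get $u(x)+b'(x)\geq u_Q-CN$. Therefore, on $Q$,
\begin{align*}
-CN\leq b-c\leq b'+CN,\qquad-CN\leq a-u_Q-c\leq|u-u_Q|+b'+CN.
\end{align*}
This gives \eqref{blonu} for both functions.
\end{proof}

Let us say that $f$ \emph{realizes $v$ with constant $K$} if $f$ is a bi-Lipschitz homeomorphism of $\R^d$, equal to the identity outside a compact set, and
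\begin{align*}
K^{-1}e^{v(x)}|\xi|\leq|Df(x)\xi|\leq Ke^{v(x)}|\xi|\quad\text{for almost every }x\text{ and all }\xi\in\R^d.
\end{align*}
Such a map preserves orientation. It is therefore quasiconformal, and $J_f$ is comparable to $e^{dv}$, with constants depending only on $d$ and $K$.

\begin{lemma}\label{levels}
Let $v\in C_c(\R^d)$ satisfy
\begin{align}\label{H1}
\cH(Q^t(v))\leq Nr(Q)/t\quad\text{for all }Q\text{ and }t>0.
\end{align}
Then $-v$ can be realized with a constant depending only on $d$ and $N$. If in addition, for some $\theta>0$,
\begin{align}\label{H2}
|Q^t(v)|\leq Nt^{-\theta}e^{-dt}|Q|\quad\text{for all }Q\text{ and }t>0,
\end{align}
then $v$ can be realized with a constant depending only on $d$, $N$ and $\theta$.
\end{lemma}

\begin{proof}
We have $v\geq-N$. Otherwise, for a very large cube $Q$ centered at the origin, $Q^N(v)$ would contain the part of $Q$ outside the support of $v$. That set has content greater than $r(Q)$, contrary to \eqref{H1}.

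Let $t_0=N/\kappa_1$, and let $\lambda>1+t_0$ be a large number. Put $m=e^{-\lambda}$ for the first assertion and $m=e^\lambda$ for the second. For $k\geq1$ let $\Omega_k:=\{v>k\lambda\}$, and choose a finite union $E_k$ of dyadic cubes with
\begin{align*}
\Omega_{k+1}\subset E_k\subset\{v>(k+1)\lambda-1\}.
\end{align*}
We check \eqref{room} for $E=E_k$ and $\Omega=\Omega_k$.

If $D$ is heavy, then by \eqref{H1} the set $E_k\cap D$ is not contained in $\overline D{}^{\,t_0}(v)$. So $v>(k+1)\lambda-1-t_0$ throughout $D$. For $x\in\Omega_k$, the cube $Q=Q(x,\rho(x))$ contains a point at which $v\leq k\lambda$. Hence
\begin{align*}
E_k^\sharp\cap Q\subset Q^t(v),\qquad t=\lambda-1-t_0.
\end{align*}
In the first case $|Q^t(v)|\leq(N\rho(x)/t)^d$ by \eqref{H1}. In the second case
\begin{align*}
|Q^t(v)|\leq Nt^{-\theta}e^{d(1+t_0)}(2\rho(x)/m)^d
\end{align*}
by \eqref{H2}. In either case \eqref{room} holds once $\lambda$ is large in terms of the stated parameters.

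Let $g_k$ be the map given by Theorem \ref{deformation}, and put $f=g_1\circ g_2\circ\dots\circ g_n$, where $\Omega_{n+1}=\emptyset$. Each $g_k$ maps $\Omega_k$ onto itself. Let $x\in\Omega_j\setminus\Omega_{j+1}$ with $j\geq1$. For $k>j$ the map $g_k$ is the identity on the complement of $\Omega_{j+1}$. For $k<j$ the point $g_{k+1}\circ\dots\circ g_j(x)$ lies in $\Omega_{k+1}\subset E_k$. Since bi-Lipschitz maps preserve null sets, the chain rule gives
\begin{align*}
Df(x)=m^{j-1}Dg_j(x)\quad\text{for almost every }x\in\Omega_j\setminus\Omega_{j+1},
\end{align*}
and on this set $j\lambda<v\leq(j+1)\lambda$. Outside $\Omega_1$ we have $Df=I$ almost everywhere and $-N\leq v\leq\lambda$. The lemma follows.
\end{proof}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ in Theorem \ref{main} were recalled in the introduction. In view of Lemma \ref{frostman}, the remaining implication is contained in the following statement, applied to $u=d^{-1}\log w$.

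\begin{theorem}\label{mainprime}
Let $u\in L^1_{loc}(\R^d)$ satisfy $[u]\leq N$ and $A(u)\leq N$. Then there is a $K$-quasiconformal mapping $f$ with $C^{-1}e^{du}\leq J_f\leq Ce^{du}$ almost everywhere, where $K$ and $C$ depend only on $d$ and $N$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $d$ and $N$. Suppose first that $u\in C_c(\R^d)$, and write $u=a-b$ as in Lemma \ref{split}. By Lemma \ref{levels}, some map $f_1$ realizes $-b$. We claim that $\tilde a:=a\circ f_1^{-1}\in C_c(\R^d)$ satisfies \eqref{H1} and \eqref{H2}, with controlled constants.

Let $\tilde Q$ be a cube with center $f_1(x)$, and let $Q$ be the smallest cube centered at $x$ which contains $f_1^{-1}(\tilde Q)$. Some point of $\partial Q$ is mapped into $\tilde Q$, so $\int_QJ_{f_1}\leq C|\tilde Q|$ by Proposition \ref{standard}(2). Put $L:=\exp(-\min_Qb)$. Then $f_1$ is $CL$-Lipschitz on $Q$. By Jensen's inequality and \eqref{blo},
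\begin{align}\label{scale}
L^d|Q|\leq Ce^{-db_Q}|Q|\leq C\int_Qe^{-db}\,dx\leq C|\tilde Q|.
\end{align}
Since $\min_Qa\leq\min_{\tilde Q}\tilde a$, we have $\tilde Q^t(\tilde a)\subset f_1(Q^t(a))$. Hence
\begin{align*}
\cH(\tilde Q^t(\tilde a))\leq CL\,\cH(Q^t(a))\leq CLr(Q)/t\leq Cr(\tilde Q)/t,
\end{align*}
which is \eqref{H1}.

On $Q^t(a)$ we have $-b=u-a\leq u-\min_Qa-t$. Also $|Q^t(a)|\leq Ct^{-d}|Q|$ by \eqref{blo}. By Proposition \ref{standard}(1) and the bound on $A(u)$,
\begin{align*}
|\tilde Q^t(\tilde a)|&\leq C\int_{Q^t(a)}e^{-db}\,dx\leq Ce^{-dt-d\min_Qa}\int_{Q^t(a)}e^{du}\,dx\\
&\leq Ct^{-d\theta}e^{-dt}e^{d(u_Q-\min_Qa)}|Q|.
\end{align*}
Now $u_Q-\min_Qa=(a_Q-\min_Qa)-b_Q\leq C-\min_Qb$. So by \eqref{scale} the right side is at most $Ct^{-d\theta}e^{-dt}|\tilde Q|$. This is \eqref{H2}, and the claim is proved.

By Lemma \ref{levels}, some map $f_2$ realizes $\tilde a$. By the chain rule, $f_2\circ f_1$ realizes $a-b=u$, with a constant depending only on $d$ and $N$.

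For general $u$, take $u_j$ and $c_j$ from Lemma \ref{approximation}, and let $F_j$ realize $u_j$. The mappings $f_j=e^{c_j}(F_j-F_j(0))$ are uniformly quasiconformal. Their Jacobians are uniformly comparable to $e^{d(u_j+c_j)}$, and these functions converge to $e^{du}$ in $L^1_{loc}$. Proposition \ref{standard}(3) provides a limit $f$ with the required properties.
\end{proof}

\subsection{Consequences of the main theorem}

We start with Corollary \ref{bilipschitz}.

\begin{proof}
Let $f$ be given by Theorem \ref{main} for $w=e^{du}$. By quasiconformality and \eqref{jacobian}, all singular values of $Df$ are comparable to $e^u$ almost everywhere. Since $u$ is continuous, the Sobolev maps $f$ and $f^{-1}$ are locally Lipschitz. Their Lipschitz constants in small neighborhoods of $x$ and $f(x)$ are at most $Ce^{u(x)}$ and $Ce^{-u(x)}$ respectively. So the Euclidean length of $f\circ\gamma$ is comparable to $\int_\gamma e^u\,ds$ for every curve $\gamma$.
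\end{proof}

We turn to Corollary \ref{closure}.

\begin{proof}
Let $v_i=\log w_i$ and $\phi(s_0,s_1)=\log\Phi(e^{s_0},e^{s_1})$. The assumptions on $\Phi$ give $\phi(s)-\phi(t)\leq\max_i(s_i-t_i)$. Put $v=\phi(v_0,v_1)$ and $c_Q=\phi((v_0)_Q,(v_1)_Q)$. Then
\begin{align*}
|v-c_Q|\leq\sum_i|v_i-(v_i)_Q|,\qquad e^{v-c_Q}\leq\sum_ie^{v_i-(v_i)_Q}.
\end{align*}
The first inequality shows that $|v_Q-c_Q|$ is bounded and that $[v]<\infty$. Since $w_0,w_1\in A_\infty$, the second shows that $e^v\in A_\infty$. Theorem \ref{mainprime} applies to $v/d$.
\end{proof}

It remains to deduce Corollary \ref{distance}.

\begin{proof}
Fix $\gamma'$ with $\gamma<\gamma'<\min\{1,d+s\}$, and let $v=\log\dist(\cdot,E)$. Here constants may depend on $E$, $s$ and $\gamma'$. Let $Q$ be a cube of radius $r$. If $\dist(Q,E)>r$, then $v$ oscillates by at most $\log3$ on $Q$. Otherwise $v\leq\log(3r)$ on $Q$, and for $0<t<1$ the set $\{x\in Q:v<\log(tr)\}$ is covered by $Ct^{-\gamma'}$ cubes of radius $tr$. This set therefore has content at most $Ct^{1-\gamma'}r$ and measure at most $Ct^{d-\gamma'}|Q|$. Integrating in $t$, we obtain
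\begin{align*}
\int_Q|v-\log r|\,d\nu\leq Cr\quad\text{for }\nu\in\cF,\qquad\fint_Qe^{s(v-\log r)}\,dx\leq C.
\end{align*}
Hence $[v]<\infty$ and $e^{sv}\in A_\infty$, and Theorem \ref{mainprime} applies to $sv/d$.
\end{proof}

\section{Sharpness, Composition, and Restriction}\label{examples}

From now on $|\cdot|$ is the Euclidean norm. The first construction proves Theorem \ref{sharp}.

\begin{proof}
Choose $\tau\in(0,1/100)$ so small that
\begin{align*}
q:=2(\tfrac12-\tau)^\beta+4(\sqrt2\,\tau)^\beta<1.
\end{align*}
This is possible because $\beta>1$. Constants may depend on $d$, $\beta$ and $\tau$.

\smallskip
\emph{Step 1: The weight.}
In the plane $\R^2\times\{0\}\subset\R^d$, let $e_0$ be the segment from $(0,0)$ to $(1,0)$. It has six \emph{successors}. Two are \emph{straight}: they join $(0,0)$ to $(\frac12-\tau,0)$ and $(\frac12+\tau,0)$ to $(1,0)$. Four are \emph{slanted}: they join the points $(\frac12\pm\tau,0)$ to the two \emph{tips} $(\frac12,\pm\tau)$. We iterate this rule by similarities of the plane.

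For a segment $e=[p,p']$, let $T_e\subset\R^d$ be the open double cone of points $x$ for which both angles $\angle xpp'$ and $\angle xp'p$ are less than $1/10$. It is convex and has diameter $|e|$. The cones of the six successors of $e$ lie in $T_e$. Their closures meet only at common endpoints, and there at positive angles. If $e'$ is a slanted successor of $e$, then
\begin{align}\label{inside}
\dist(T_{e'},\R^d\setminus T_e)\geq|e'|.
\end{align}
Let $n_r(x)$ be the number of slanted segments $e$ with $|e|>r$ and $x\in T_e$. Put $n=n_0$ and $w:=2^{-dn/2}$.

The slanted segments $e$ with $x\in T_e$ and $y\notin T_e$ have nested cones. By \eqref{inside}, all but the largest of them satisfy $|e|\leq|x-y|$. Lengths at least halve in each generation, so for every $\Lambda\geq1$,
\begin{align}\label{slow}
|n_r(x)-n_{r'}(y)|\leq C(\Lambda)\quad\text{if }|x-y|\leq\Lambda r\text{ and }\Lambda^{-1}r\leq r'\leq\Lambda r.
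\end{align}

Let $Q$ be a cube of side $r$. The segments of length at most $r$ which have no ancestor of length at most $r$ have disjoint cones. Unless $e_0$ is the only such segment, their lengths are at least $\tau r$. So at most $C$ of these cones meet $Q$. The set $\{x\in Q:n-n_r\geq k\}$ is covered by the cones of their descendants of generation $k-1$, and for these $\sum|e|^\beta\leq Cq^kr^\beta$. Hence this set has $\beta$-dimensional content at most $Cq^kr^\beta$ and measure at most $Cq^kr^d$.

Together with \eqref{slow}, this shows that $\|n\|_{BMO^\beta}<\infty$, that $n\geq n_r(x_Q)-C$ on $Q$, and that $n_Q\leq n_r(x_Q)+C$. Consequently $w\in A_\infty$, and
\begin{align}\label{deltaw}
\delta_w(x,y)\asymp2^{-n_r(x)/2}\,r,\qquad r=|x-y|.
\end{align}

To arrange quasicontinuity, let $X$ be the closure of the set of all endpoints. It is compact and $\cH^\beta_\infty(X)=0$. For $x\notin X$, the mean of $n$ over $B(x,\dist(x,X)/2)$ is continuous in $x$, and by \eqref{slow} it differs from $n(x)$ by at most $C$. Replacing $n$ by this mean changes $w$ by a bounded factor and affects none of the assertions, so we continue to work with $n$.

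\smallskip
\emph{Step 2: The weight is a strong $A_\infty$ weight.}
For each $e$ we define a map $\Phi_e$ which folds the slanted successors of $e$ flat. Outside $T_e$, and on the cones of the straight successors, it is the identity. On the closed cone of each slanted successor, it is a similarity of ratio $2^{-1/2}$ which takes that successor to its orthogonal projection on $e$. These prescriptions agree at the common endpoints, and they define a Lipschitz map because the cones meet at positive angles. We extend it to a Lipschitz map of $\R^d$, and on $T_e$ we compose with the nearest point projection onto $\overline{T_e}$. Then $\Phi_e(\overline{T_e})\subset\overline{T_e}$, and by self-similarity the $\Phi_e$ can be taken to have a common Lipschitz constant.

For $0<s<t$, let $F$ be the composition of the finitely many $\Phi_e$ with $s<|e|\leq t$. Maps of the same generation are applied simultaneously, and later generations are applied first. Then $F$ is Lipschitz and $|F-\id|\leq t$. Near almost every point $z$, either $F$ is the identity, or it is the map $\Phi_e$ of the smallest of these segments with $z\in T_e$, followed by similarities. Thus
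\begin{align}\label{fold}
\|DF(z)\|\leq C\,2^{-(n_s(z)-n_t(z))/2}\quad\text{almost everywhere.}
\end{align}

It suffices to prove that $\delta_w(x,y)\leq C\sum_i\delta_w(x_{i-1},x_i)$ for every chain of distinct points $x=x_0,\dots,x_k=y$. Indeed, the symmetrized infimum over chains is then a metric comparable to $\delta_w$. Let $r=|x-y|$, and stop the chain at the first point $x_k$ with $|x_k-x|\geq r$. If some step has length at least $r/4$, the inequality follows from the doubling property of $w$. Otherwise take $t=r/4$, and take $s$ smaller than all the steps $s_i=|x_i-x_{i-1}|$. Since $n_s\geq n_{s_i}$, the estimates \eqref{slow}, \eqref{deltaw} and \eqref{fold} give
\begin{align*}
|F(x_i)-F(x_{i-1})|\leq C\,2^{n_r(x)/2}\,\delta_w(x_{i-1},x_i).
\end{align*}
As $|F(x_k)-F(x_0)|\geq r/2$, summing over $i$ and using \eqref{deltaw} proves the inequality.

\smallskip
\emph{Step 3: There is no embedding.}
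Suppose that $f$ maps $\R^d$ into a Hilbert space and $\|f(x)-f(y)\|\asymp\delta_w(x,y)$. Put $\lambda(e):=2^{-k/2}|e|$, where $k$ is the number of slanted segments among $e$ and its ancestors. By \eqref{slow} and \eqref{deltaw}, the $\delta_w$-distance between the endpoints of $e$ is comparable to $\lambda(e)$, and so is the $\delta_w$-distance between its tips. Hence
\begin{align*}
M:=\sup_{e=[p,p']}\frac{\|f(p)-f(p')\|}{\lambda(e)}
\end{align*}
is finite and positive.

Choose $e=[p,p']$ for which the quotient is at least $(1-\epsilon)M$. Each tip is joined to each endpoint by two successors, whose values of $\lambda$ are $(\frac12-\tau)\lambda(e)$ and $\tau\lambda(e)$. So the image of each tip is within $M\lambda(e)/2$ of both $f(p)$ and $f(p')$. By the parallelogram law, it is within $M\lambda(e)\sqrt{\epsilon/2}$ of their midpoint. The images of the two tips are therefore at distance at most $M\lambda(e)\sqrt{2\epsilon}$, which is impossible for small $\epsilon$.

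Finally, by Proposition \ref{standard}(2), a quasiconformal mapping satisfying \eqref{jacobian} would be such an embedding.
\end{proof}

The second construction proves Theorem \ref{vs}.

\begin{proof}
Write $x=(y,z)\in\R^m\times\R^k$. Let $\chi\in C_c^\infty(\R^k)$ be equal to $1$ for $|z|\leq1/2$ and to $0$ for $|z|\geq1$. Define
\begin{align*}
u_n(y,z):=\sum_{j=1}^n\cos(2^jy_1)\chi(2^jz),\qquad u:=\lim_{n\to\infty}u_n.
\end{align*}
The sum is locally finite for $z\neq0$. Since $|u_n|\leq C(1+\log^+(1/|z|))$, the limit also exists in $L^1_{loc}$.

We claim that for every multi-index $J$ of length $m$ there is a smooth $(m-1)$-form $\alpha$ with $|u_n\,dx^J-d\alpha|\leq C$, where $C$ does not depend on $n$. If $dx^J=dz_l\wedge dx^{J'}$, take $\alpha=z_lu_n\,dx^{J'}$. The error is at most
\begin{align*}
C|z||\nabla u_n|\leq C\sum_{j:\ 2^j|z|\leq1}2^j|z|\leq C.
\end{align*}
Up to sign, the only other case is $dx^J=dy_1\wedge\dots\wedge dy_m$. Here we take
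\begin{align*}
\alpha=\sum_{j=1}^n2^{-j}\sin(2^jy_1)\chi(2^jz)\,dy_2\wedge\dots\wedge dy_m.
\end{align*}
The error is at most $C\sum_j|(\nabla\chi)(2^jz)|\leq C$. If $\varphi$ is a closed $k$-form with compact support, then $\int d\alpha\wedge\varphi=0$. Hence $|\int u_n\,dx^J\wedge\varphi|\leq C\int|\varphi|$ for every $J$, and in the limit $u\in D_k(\R^d)$.

On the shell $2^{-n-2}\leq|z|\leq2^{-n-1}$, the function $u$ differs by at most $C$ from $S_n(y_1):=\sum_{j=1}^n\cos(2^jy_1)$. The sum $S_n$ has mean zero on $[0,2\pi]$. The $L^1$ and $L^2$ norms of lacunary series are comparable \cite[Chapter V, \S8]{Zygmund}, so $\int_0^{2\pi}|S_n|\geq c\sqrt n$. Thus $\|u(\cdot,z)\|_{BMO(\R^m)}\geq c\sqrt n-C$ on this shell. Functions in $BMO^m$ have uniformly bounded mean oscillation on these planes \cite[Theorem 1.2]{CS}, so $u\notin BMO^m(\R^d)$.

Finally, let $\zeta$ be a smooth probability density on $\R^k$ supported in the same shell, and let $\zeta'$ be its translate by a vector of length $3$. Integrating along the translation, we find a compactly supported smooth $(k-1)$-form $\omega$ on $\R^k$ with
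\begin{align*}
d\omega=(\zeta-\zeta')\,dz_1\wedge\dots\wedge dz_k,\qquad\int_{\R^k}|\omega|\,dz\leq C.
\end{align*}
Fix a non-negative $\psi\in C_c^\infty(\R^m)$ with $\psi\geq1$ on $[0,2\pi]^m$. The form $\varphi=d(\psi\omega)$ is closed, and $\int|\varphi|\leq C$. Its coefficient of $dz_1\wedge\dots\wedge dz_k$ is $\psi(\zeta-\zeta')$. Since $u$ vanishes for $z$ in the support of $\zeta'$,
\begin{align*}
\int_{\R^d}|u|\,\psi\,(\zeta-\zeta')\,dx\geq c\sqrt n-C.
\end{align*}
As $n$ is arbitrary, $|u|\notin D_k(\R^d)$.
\end{proof}

\end{document}
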